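\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem*{Notations}{Notations}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ci}{\mathcal{C}^\infty}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cM}{\check{M}}
\newcommand{\cN}{\check{N}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[On hyperbolic equations of arbitrary order]{On hyperbolic equations of arbitrary order\\ with time dependent coefficients}
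\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give logarithmic conditions for the $\Ci$ well-posedness of weakly hyperbolic
equations of arbitrary order with time dependent coefficients. They contain the
conditions found for third order equations by Colombini, Gramchev, Orr\`u and
Taglialatela. If the principal part is analytic and the lower order terms are smooth,
they are also necessary, in any space dimension and for characteristics of any
multiplicity, and they reduce to finitely many pointwise inequalities.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper deals with the Cauchy problem in $\Ci$ for weakly hyperbolic equations
whose coefficients depend only on time. Our aim is to determine the admissible lower
order terms (the \emph{Levi conditions}) with no restriction on the order of the
equation, on the multiplicity of its roots or on the number of space variables.

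The answer is classical when the principal part has constant coefficients
(Svensson~\cite{Sv}, Wakabayashi~\cite{W80}) and when the roots have constant
multiplicity (Flaschka and Strang~\cite{FS}, Chazarain~\cite{Ch}).
For variable multiplicities, Nishitani~\cite{Ni} characterized the well-posed second
order equations with analytic coefficients in one space variable, and Colombini,
Jannelli and Spagnolo~\cite{CJS} treated second order equations with time dependent
coefficients in several variables. For higher order, sufficient conditions are given
in \cite{CO,CT,JT,GR}, among others, and necessary conditions in \cite{IP,Ma}.
They match only for special principal parts; see for instance~\cite{CO}.

Wakabayashi~\cite{W10} considered second order operators with analytic time dependent
principal part. He found pointwise sufficient conditions, which are necessary if the
space dimension is at most two or if the principal part is semi-algebraic in time.
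He then gave sufficient conditions for operators with double characteristics and for
third order operators~\cite{W15}; see also \cite{W3} for characteristics which are at
most triple. Colombini, Gramchev, Orr\`u and Taglialatela~\cite{CGOT} obtained
sufficient conditions of integral type for third order equations with non analytic
coefficients, and proved them necessary when the principal part is constant.
To our knowledge, no necessary and sufficient condition was available for a general
analytic time dependent principal part.

\medskip

Let $m\ge2$. On $[0,T]\times\R^n$ we consider the problem
\begin{gather}
P(t,\partial_t,\partial_x)u
 =\partial_t^mu+\sum_{k=0}^{m-1}\ \sum_{|\alpha|\le m-k}
   a_{k,\alpha}(t)\,\partial_t^k\partial_x^\alpha u=f, \label{E-P}\\
\partial_t^ku(0,x)=u_k(x),\qquad 0\le k\le m-1, \label{E-IC}
\end{gather}
with bounded measurable complex coefficients. We denote by $P_h(t,\tau,\xi)$ the part of
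$P(t,\tau,\xi)$ which is homogeneous of degree $h$ in $(\tau,\xi)$. We always assume that
the principal symbol $L=P_m$ has real roots
\[
\tau_1(t,\xi)\le\dots\le\tau_m(t,\xi),\qquad t\in[0,T],\ \xi\in\R^n .
\]
The problem is \emph{well-posed in $\Ci$} if, for all $u_k\in\Ci(\R^n)$ and
$f\in\mathcal C([0,T];\Ci(\R^n))$, it has a unique solution
$u\in\mathcal C^{m-1}([0,T];\Ci(\R^n))$ with $\partial_t^{m-1}u$ absolutely continuous in $t$.

\begin{Notations}
We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of $t$ and $\xi$, and $f\approx g$
if $f\lesssim g\lesssim f$. We set $\jp\xi=2+|\xi|$. As in \cite{CGOT}, a function
$f(t,\xi)\ge0$ satisfies the \emph{logarithmic condition} on a set $I\subset[0,T]$
(by default $I=[0,T]$) if
\[
\int_I f(t,\xi)\,dt\lesssim\log\jp\xi .
\]
Primes denote total derivatives in $t$. Double indices on roots denote differences:
$\tau_{jl}=\tau_j-\tau_l$, $\lambda_{jl}=\lambda_j-\lambda_l$.
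The variables $t,\xi$ are often omitted.
\end{Notations}

We first recall the main result of \cite{CGOT}. For $m=3$ put $M=P_2$, $N=P_1$ and
\[
\cM=M-\tfrac12\partial_t\partial_\tau L,\qquad
\cN=N-\tfrac12\partial_t\partial_\tau M+\tfrac1{12}\partial_t^2\partial_\tau^2L,\qquad
\LL=L-\partial_\tau^2L .
\]
The roots $\lambda_1<\lambda_2<\lambda_3$ of $\LL$ are real, with
$|\lambda_j-\tau_j|\lesssim1$ and $|\lambda_{jl}|\gtrsim1$ for $j\ne l$
\cite[Lemma~2.1]{CGOT}. Let $\mu_1<\mu_2$ be the roots of $\partial_\tau\LL$.

\begin{Theorem}[{\cite[Theorem~2]{CGOT}}]\label{T-1}
Let $m=3$, let the coefficients of $L$ be $\mathcal C^2$ and those of $M,N$ be $\mathcal C^1$.
Suppose that, for $\{j,k,l\}=\{1,2,3\}$ and $h=1,2$, the functions
\begin{gather}
\frac{|\lambda_{jl}'|}{|\lambda_{jl}|},\qquad
\frac{|\lambda_{jl}''|}{|\lambda_{jl}'|+1},\qquad
\frac{|(\cM(\lambda_j))'|}{|\cM(\lambda_j)|+1},\qquad
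\frac{|(\cN(\mu_h))'|}{|\cN(\mu_h)|+1}, \label{E-reg3}\\
\frac{|\cM(\lambda_j)|}{|\lambda_{jk}\lambda_{jl}|},\qquad
\sqrt{\frac{|\cN(\mu_h)|}{\mu_2-\mu_1}} \label{E-levi3}
\end{gather}
satisfy the logarithmic condition. Then \eqref{E-P}-\eqref{E-IC} is well-posed in $\Ci$.
\end{Theorem}

For general $m$ we replace $\cM$ and $\cN$ by the coefficients of a conjugated operator.
Given $\xi$ and a real function $\lambda(t)$ of class $\mathcal C^{m-1}$, define $c_k[\lambda]$ by
\begin{equation}\label{E-ck}
e^{-i\int\lambda\,dt}\circ P(t,\partial_t,i\xi)\circ e^{i\int\lambda\,dt}
=P(t,\partial_t+i\lambda,i\xi)=\partial_t^m+\sum_{k=0}^{m-1}c_k[\lambda]\,\partial_t^k .
\end{equation}

\begin{Theorem}\label{T-2}
Suppose that, for each $\xi$ in a dense subset of $\{|\xi|\ge R\}$, we are given
\begin{itemize}
\item a set $I_\xi\subset[0,T]$ which is a union of at most $\nu$ closed intervals and whose
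complement has measure $\lesssim1/|\xi|$ \textup(for instance $I_\xi=[0,T]$\textup);
\item real functions $\lambda_1,\dots,\lambda_m$ of class $\mathcal C^{m-1}$ on $I_\xi$, and an
absolutely continuous function $H\ge1$ on $I_\xi$.
\end{itemize}
Set $d_{jl}=H+|\lambda_{jl}|$ and $D_j=\prod_{l\ne j}d_{jl}$. Assume that, for all $j,l$,
\begin{equation}\label{E-H1}
H+|\partial_t^k\lambda_j|\lesssim\jp\xi^A,\qquad
|\partial_t^k\lambda_{jl}|\lesssim H^kd_{jl}\qquad(0\le k\le m-2),
\end{equation}
and that the functions
\begin{gather}
H,\qquad\frac{|H'|}{H},\qquad\frac{|\partial_t^{m-1}\lambda_{jl}|}{H^{m-2}d_{jl}}, \label{E-H2}\\
\frac{H^k\,|c_k[\lambda_j]|}{D_j}\qquad(0\le k\le m-1) \label{E-H3}
\end{gather}
satisfy the logarithmic condition on $I_\xi$. Here $R,\nu,A$ do not depend on $\xi$.

Then \eqref{E-P}-\eqref{E-IC} is well-posed in $\Ci$.
\end{Theorem}

The hypotheses of Theorem~\ref{T-1} imply those of Theorem~\ref{T-2}
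(Proposition~\ref{P-contain}). Moreover, Theorem~\ref{T-2} involves no derivative of the
lower order coefficients.

\medskip

Suppose now that the coefficients of $L$ are analytic on $[0,T]$. Fix
$0<\delta\le\min\{1,T/2\}$ such that they are holomorphic in a neighbourhood of the rectangle
$\Omega=[-\delta,T+\delta]+i[-\delta,\delta]$. Let $m_*$ be the largest number of distinct
roots of $L$ for $(t,\xi)\in[0,T]\times\R^n$, and let
\[
\Delta(t,\xi)=\sum_{\substack{S\subset\{1,\dots,m\}\\ |S|=m_*}}\
\prod_{\substack{j,l\in S\\ j<l}}\tau_{jl}^2 .
\]
This is a polynomial in the coefficients of $L(t,\cdot,\xi)$; it is the discriminant if $m_*=m$.
We set
\[
Z(\xi)=\{z\in\Omega:\Delta(z,\xi)=0\},\qquad
\rho(t,\xi)=\min\bigl\{\delta,\dist(t,Z(\xi))\bigr\}.
\]
Where $\rho>0$ the roots are analytic in $t$, and we define $\gamma_{j,k,d}(t,\xi)$ and
$\sigma_{j,d}(t,\xi)$ by the following identities between polynomials in $s$:
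\begin{equation}\label{E-gamma}
P(t,\partial_t+is\tau_j,is\xi)=\sum_{k+d\le m}(is)^d\,\gamma_{j,k,d}\,\partial_t^k,
\qquad
\prod_{l=1}^m\bigl(1+s|\tau_{jl}|\bigr)=\sum_{d=0}^m\sigma_{j,d}\,s^d .
\end{equation}
Both are positively homogeneous of degree $d$ in $\xi$, while $\rho$ is homogeneous of
degree $0$. Our main result is the following.

\begin{Theorem}\label{T-3}
Let $m\ge2$ and $n\ge1$. Assume that the coefficients of $L$ are analytic and that those of
the lower order terms are $\Ci$ on $[0,T]$. The following are equivalent:
\begin{enumerate}
\item[(a)] the problem \eqref{E-P}-\eqref{E-IC} is well-posed in $\Ci$;
\item[(b)] the hypotheses of Theorem~\ref{T-2} are satisfied;
\item[(c)] on the set where $\rho>0$,
\begin{equation}\label{E-Levi}
\rho^{\,m-k-d}\,|\gamma_{j,k,d}|\lesssim\sigma_{j,d}
\qquad(1\le j\le m,\quad d\ge1,\quad k+d\le m-1).
\end{equation}
\end{enumerate}
The implications \textup{(c)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(a)} remain true if
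the lower order coefficients are only bounded.
\end{Theorem}

For third order equations we deduce a converse of Theorem~\ref{T-1}.

\begin{Theorem}\label{T-4}
Let $m=3$, $n\ge1$, and let the coefficients be as in Theorem~\ref{T-3}.
The following are equivalent:
\begin{enumerate}
\item[(a)] the problem \eqref{E-P}-\eqref{E-IC} is well-posed in $\Ci$;
\item[(b)] the functions \eqref{E-levi3} satisfy the logarithmic condition;
\item[(c)] on the set where $\rho>0$, for $\{j,k,l\}=\{1,2,3\}$,
\[
\rho\,|\cM(\tau_j)|\lesssim|\tau_{jk}\tau_{jl}|,\qquad
\rho\,|\partial_\tau\cM(\tau_j)|\lesssim\tau_3-\tau_1,\qquad
\rho^2\,|\cN(\tau_j)|\lesssim\tau_3-\tau_1 .
\]
\end{enumerate}
\end{Theorem}

\begin{Remark}
No hypothesis on the functions \eqref{E-reg3} is needed in Theorem~\ref{T-4}.
In \cite{CGOT} the logarithmic Levi conditions are shown to be equivalent to pointwise ones
for $n=1$, and the case $n>1$ is left open. Theorem~\ref{T-4} gives such an equivalence for
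every~$n$. The conditions in (c) are of the same type as those of \cite{W15}, where a
different symbol of order one is used.
\end{Remark}

\begin{Remark}
Several ingredients come from earlier work. Conjugation by the phase of each root is the
basis of the Levi condition in \cite{FS,Ch}, and the roots are also treated one at a time
in~\cite{Ma}. Weighting the lower order terms by the distance from a finite set of complex
times depending on $\xi$ is an idea of Wakabayashi \cite{W10,W15}. Our energy is modelled on
those of Peyser~\cite{Pe} and of~\cite{CGOT}. The proof of necessity follows the general scheme
of \cite{Sv,IP,W10}: restriction to a curve, rescaling, and a Newton polygon. What allows
arbitrary $m$ and $n$ is the interpolation Lemma~\ref{L-interp}, the selection of subanalytic
curves in \S\ref{SS-arcs}, and the choice of scales in \S\ref{SS-Newton}.
\end{Remark}

The paper is organized as follows. Theorem~\ref{T-2} is proved in \S\ref{S-proof}.
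The sufficiency of \eqref{E-Levi} is proved in \S\ref{S-an} and its necessity in
\S\ref{S-nec}. In \S\ref{S-three} we deduce Theorem~\ref{T-1} from Theorem~\ref{T-2} and prove
Theorem~\ref{T-4}. In \S\ref{S-ex} we write out \eqref{E-Levi} in some particular cases.
The Appendix recalls the reduction to ordinary differential equations.

\section{Proof of Theorem~\ref{T-2}}\label{S-proof}

By Lemma~\ref{L-A}, well-posedness is equivalent to the existence of $N_0$ such that all
solutions of $P(t,\partial_t,i\xi)v=0$ satisfy
\begin{equation}\label{E-poly}
|V(t_1)|\lesssim\jp\xi^{N_0}|V(t_2)|,\qquad V=(v,v',\dots,v^{(m-1)}),\quad t_1,t_2\in[0,T],\ \xi\in\R^n.
\end{equation}
We fix $\xi$ as in Theorem~\ref{T-2} and work on $I_\xi$. Let $K$ be the sum of all the
functions in \eqref{E-H2} and \eqref{E-H3}.

Put $L_j=\partial_t-i\lambda_j$. For a sequence $\alpha=(\alpha_1,\dots,\alpha_q)$ of distinct
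indices, possibly empty, put $|\alpha|=q$ and
$L_\alpha=L_{\alpha_1}\circ\dots\circ L_{\alpha_q}$. The energy is
\[
\EE=\sum_{|\alpha|\le m-1}H^{2(m-1-|\alpha|)}\,|L_\alpha v|^2 .
\]

We shall use the following fact, which is immediate by induction on $q$. The function
$(\partial_t+f_1)\circ\dots\circ(\partial_t+f_q)\,1$ is the sum of $f_1\cdots f_q$ and of a
number, depending only on $q$, of terms
\begin{equation}\label{E-terms}
\prod_{l\in S}f_l^{(k_l)},\qquad S\subsetneq\{1,\dots,q\},\qquad\sum_{l\in S}k_l=q-|S| .
\end{equation}

\subsection{An interpolation lemma}
For $t_0\in I_\xi$ and a constant $\Lambda\ge1$, set
\[
z_j=j\Lambda H(t_0),\qquad e_j(t)=\exp\int_{t_0}^t\bigl(i\lambda_j(t')+z_j\bigr)\,dt',
\qquad j=1,\dots,m.
\]

\begin{Lemma}\label{L-interp}
One can choose $\Lambda$, independent of $t_0$ and $\xi$, so that for every differential
operator $Q$ in $t$ of order $\le m-1$ and every $v$ we have, at $t=t_0$,
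\[
|Qv|\lesssim\EE^{1/2}\,\max_j\frac{|Qe_j|}{D_j}.
\]
\end{Lemma}

\begin{proof}
All estimates are at $t=t_0$. Let $f_{jl}=i\lambda_{jl}+z_j-z_l$ and
$\pi_j=\prod_{l\ne j}f_{jl}(t_0)$. Then $f_{jj}\equiv0$, and for $l\ne j$, by \eqref{E-H1},
\begin{equation}\label{E-fjl}
|f_{jl}|\ge\Lambda H,\qquad|f_{jl}|\ge\tfrac12d_{jl},\qquad
|f_{jl}^{(k)}|\le CH^k|f_{jl}|\quad(0\le k\le m-2),
\end{equation}
with $C$ independent of $\Lambda$.

Let $B_h$ be the composition of the $m-1$ operators $L_l-z_l$, $l\ne h$, in increasing order
of $l$. Then $B_he_j(t_0)$ is obtained by applying to $1$ the composition of the operators
$\partial_t+f_{jl}$, $l\ne h$. The term without derivatives is $\pi_j$ if $h=j$, and $0$
otherwise. A nonzero term \eqref{E-terms} has $j\notin S$, $|S|<m-1$ and $k_l\le m-2$.
By \eqref{E-fjl} its modulus is at most
\[
C'H^{m-1-|S|}\prod_{l\in S}|f_{jl}|\le C'\Lambda^{-1}|\pi_j| ,
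\]
with $C'$ independent of $\Lambda$. We can therefore fix $\Lambda$ so that the matrix
$(B_he_j/\pi_j)_{h,j}$ is within distance $1/2$ of the identity in operator norm.

In particular the jets of order $m-1$ of $e_1,\dots,e_m$ at $t_0$ are linearly independent.
Hence $v$ has the same jet as a combination $\sum_ja_je_j/\pi_j$, and
$\sum|a_j|^2\le4\sum|B_hv|^2$. As the $z_l$ are constants, $B_h$ is a sum of operators
$L_\alpha$, each multiplied, up to sign, by $m-1-|\alpha|$ of the $z_l$. Thus
$|a_j|\lesssim\EE^{1/2}$. The lemma follows from $Qv=\sum a_jQe_j/\pi_j$ and
$|\pi_j|\ge2^{1-m}D_j$.
\end{proof}

\subsection{Estimate of the energy}

\begin{Lemma}\label{L-top}
If $P(t,\partial_t,i\xi)v=0$ and $|\beta|=m$, then $|L_\beta v|\lesssim K\EE^{1/2}$ almost
everywhere on $I_\xi$.
\end{Lemma}

\begin{proof}
The operator $Q=L_\beta-P(t,\partial_t,i\xi)$ has order $\le m-1$ and $L_\beta v=Qv$.
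By Lemma~\ref{L-interp} it suffices to show that $|Qe_j|\lesssim KD_j$ at $t_0$.
From \eqref{E-ck} we get
\[
|Pe_j|=\Bigl|z_j^m+\sum_{k<m}c_k[\lambda_j]z_j^k\Bigr|\lesssim HD_j+KD_j\lesssim KD_j .
\]
Next, $L_\beta e_j(t_0)$ is obtained by applying to $1$ the composition of the $m$ operators
$\partial_t+g_l$, where $g_l=z_j+i\lambda_{jl}$. We have $|g_l^{(k)}|\lesssim H^kd_{jl}$ for
$k\le m-2$, and $d_{jj}=H$. So the term without derivatives, and each term \eqref{E-terms} in
which all $k_l\le m-2$, is $\lesssim\prod_{l=1}^md_{jl}=HD_j$. The remaining terms have the form
$g_l^{(m-1)}$. They vanish for $l=j$, and for $l\ne j$ they are bounded by
$KH^{m-2}d_{jl}\le KD_j$.
\end{proof}

For $|\alpha|\le m-1$ choose an index $j$ not in $\alpha$. Then
$(L_\alpha v)'=i\lambda_jL_\alpha v+L_{(j,\alpha)}v$, and since $\lambda_j$ is real,
\[
\bigl|\partial_t|L_\alpha v|^2\bigr|\le2\,|L_{(j,\alpha)}v|\,|L_\alpha v| .
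\]
After multiplication by $H^{2(m-1-|\alpha|)}$, the right hand side is at most $2H\EE$ if
$|\alpha|\le m-2$. If $|\alpha|=m-1$ it is $\lesssim K\EE$, by Lemma~\ref{L-top}. The derivatives
of the weights contribute at most $2(m-1)\EE|H'|/H$. Hence
\[
|\EE'|\lesssim K\EE ,\qquad\text{where}\qquad\int_{I_\xi}K\,dt\lesssim\log\jp\xi .
\]
The operators $L_\alpha$ are monic, and for $|\alpha|\le m-1$ their coefficients are bounded by a
power of $\jp\xi$, by \eqref{E-H1}. So $\EE$ and $|V|^2$ are equivalent up to a power of $\jp\xi$.
Gronwall's lemma gives \eqref{E-poly} when $t_1,t_2$ lie in the same interval of $I_\xi$.

On the complement of $I_\xi$ we use $U=(\jp\xi^{m-1-k}v^{(k)})_{k<m}$, which satisfies
$|U'|\lesssim\jp\xi|U|$. This complement has measure $\lesssim1/|\xi|$, so $|U|$ changes by a
bounded factor on each of its components. Multiplying at most $2\nu+1$ estimates, we obtain
\eqref{E-poly} for $\xi$ in a dense subset of $\{|\xi|\ge R\}$. It extends to all $|\xi|\ge R$
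by continuity, and it is obvious for $|\xi|\le R$. Theorem~\ref{T-2} is proved.

\section{The case of analytic principal part}\label{S-an}

Here we prove that (c) implies (b) in Theorem~\ref{T-3}, for bounded lower order coefficients.

Let $\Delta_q$ be defined like $\Delta$, with $q$ in place of $m_*$. For $q>m_*$ it vanishes on
$[0,T]\times\R^n$, hence also for complex $t$ and $\xi$. If $L$ has exactly $q$ distinct roots at
a complex point, then $\Delta_q$ is there a positive multiple of the product of their squared
differences, so it is not zero. Thus $L$ never has more than $m_*$ distinct roots, and it has
exactly $m_*$ if and only if $\Delta\ne0$. Near such a point the multiplicities are constant and
the roots are holomorphic. In particular, if $\rho=\rho(t,\xi)>0$, the roots extend
holomorphically to the disc $\{|z-t|<\rho\}$, and each $\tau_{jl}$ either vanishes identically or
has no zero in this disc.

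\begin{Lemma}[{\cite{CJS}, \cite[Lemma~4.1]{CGOT}}]\label{L-zeros}
Let $\mathcal V$ be a finite dimensional space of functions holomorphic in a connected
neighbourhood of $\Omega$. The number of zeros in $\Omega$ of the nonzero elements of
$\mathcal V$ is bounded.
\end{Lemma}

\begin{proof}
By Rouch\'e's theorem this number is locally bounded on the unit sphere of $\mathcal V$, which is
compact.
\end{proof}

The set $\Xi=\{\xi\in\R^n:\Delta(\cdot,\xi)\not\equiv0\}$ is dense, since its complement is a
proper algebraic set. By Lemma~\ref{L-zeros} there is $\nu$ such that $Z(\xi)$ has at most $\nu$
points for all $\xi\in\Xi$. Hence, for $\xi\in\Xi$ and $0<\eta\le\delta$, the set
$\{t\in[0,T]:\rho<\eta\}$ is a union of at most $\nu$ relatively open intervals of length
$\le2\eta$, and
\begin{equation}\label{E-intrho}
\int_{\{\rho\ge\eta\}}\frac{dt}{\rho(t,\xi)}\lesssim1+\log\frac1\eta .
\end{equation}

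\begin{Lemma}\label{L-roots}
For every $k\ge0$ we have, where $\rho>0$,
\[
|\partial_t^k\tau_j|\lesssim\rho^{-k}|\xi|,\qquad
|\partial_t^k\tau_{jl}|\lesssim\rho^{-k}|\tau_{jl}| .
\]
\end{Lemma}

\begin{proof}
The roots are $O(|\xi|)$ on $\Omega$, so the first estimate is Cauchy's inequality. For the second
we may assume $\tau_{jl}(t,\xi)\ne0$. The functions
\[
z\mapsto\prod_{a\ne b}\bigl(\tau_{ab}(z,\xi)-c\bigr),\qquad\xi\in\R^n,\ c\in\C,
\]
are polynomials in $(\xi,c)$ with holomorphic coefficients, so they belong to a fixed space
$\mathcal V$. Take $c=i\tau_{jl}(t,\xi)$. The product does not vanish at $z=t$, where the roots are
real. By Lemma~\ref{L-zeros}, the function $f=\tau_{jl}(\cdot,\xi)/c$ takes the value $1$ at no more
than $\nu_1$ points of the disc $\{|z-t|<\rho\}$, with $\nu_1$ independent of $t,\xi$.

As $f$ has no zeros, it has a holomorphic root $g=f^{1/(\nu_1+1)}$, and $g$ must omit one of the
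$(\nu_1+1)$-th roots of unity, say $\zeta$. Thus $g/\zeta$ omits $0$ and $1$ and has modulus $1$ at
the centre. By Schottky's theorem, $|g|$ is bounded by an absolute constant for $|z-t|\le\rho/2$.
There we get $|\tau_{jl}(z,\xi)|\lesssim|\tau_{jl}(t,\xi)|$, and Cauchy's inequality concludes the
proof.
\end{proof}

Assume \eqref{E-Levi}. For $\xi\in\Xi$ with $|\xi|\ge1/\delta$, take
\[
I_\xi=\{t\in[0,T]:\rho\ge1/|\xi|\},\qquad\lambda_j=\tau_j,\qquad H=1/\rho .
\]
Since $|\rho'|\le1$, we have $|H'|/H\le H$. By Lemma~\ref{L-roots}, \eqref{E-H1} holds and the
functions \eqref{E-H2} are $\lesssim H$.

The inequality in \eqref{E-Levi} also holds for $d=0$, because the $\gamma_{j,k,0}=a_{k,0}$ are
bounded. It holds for $k+d=m$ as well, because
\begin{equation}\label{E-top}
\gamma_{j,m-d,d}=\frac{\partial_\tau^{m-d}L(\tau_j)}{(m-d)!}
=\sum_{l_1<\dots<l_d}\tau_{jl_1}\cdots\tau_{jl_d}.
\end{equation}
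As $c_k[\tau_j]=\sum_di^d\gamma_{j,k,d}$, we obtain
\[
H^k|c_k[\tau_j]|\lesssim\sum_dH^{m-d}\sigma_{j,d}=\prod_{l=1}^m\bigl(H+|\tau_{jl}|\bigr)=HD_j .
\]
So the functions \eqref{E-H3} are also $\lesssim H$. Finally, $H$ satisfies the logarithmic condition
on $I_\xi$ by \eqref{E-intrho}. This proves (c)$\Rightarrow$(b), while (b)$\Rightarrow$(a) is
Theorem~\ref{T-2}.

\section{Necessity of the Levi conditions}\label{S-nec}

In this section $L$ is analytic and the lower order coefficients are $\Ci$. We prove that (a)
implies (c) in Theorem~\ref{T-3}. We first show that a violation of \eqref{E-Levi} can be seen along
an analytic curve. We then find frequencies along this curve for which \eqref{E-poly} fails.

\subsection{Reduction to curves}\label{SS-arcs}
A set or a map is called \emph{definable} if it, or its graph, is globally subanalytic. We use the
following facts (see \cite{vdD,vdDM}).
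\begin{enumerate}
\item[(S1)] Semi-algebraic sets, and restrictions to a compact box of functions analytic near that
box, are definable. So is any set described by a first order formula in terms of definable sets.
\item[(S2)] In a definable family of nonempty sets one can choose a point of each set by a definable
map.
\item[(S3)] A definable function of $\e>0$ is given, for small $\e$, by a convergent series
$\sum_{k\ge k_0}c_k\e^{k/q}$, with $k_0$ and $q\ge1$ integers.
\end{enumerate}
By (S1), the function $\rho$ is definable, and so are the roots and their derivatives on
$\{\rho>0\}$. The lower order coefficients need not be definable. The next lemma deals with this.

\begin{Lemma}\label{L-curve}
Let $X\subset[0,T]\times\R^{n_1}$ be bounded and definable, let $G:X\to\C^{n_2}$ be definable, and let
$a\in\Ci([0,T];\C^{n_2})$. If $G(t,w)\cdot a(t)$ is unbounded on $X$, there is a curve
$(t_\e,w_\e)\in X$, $0<\e\le\e_0$, analytic up to $\e=0$, along which $|G\cdot a|\to\infty$ as
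$\e\to0$.
\end{Lemma}

\begin{proof}
Suppose first that $a$ is a definable function. By (S2) we choose definably a point where
$|G\cdot a|>1/\e$. By (S3) this gives an analytic curve, after replacing $\e$ by a power of $\e$.

In general, let $\|b\|_t=\sup\{|G(t,w)\cdot b|:(t,w)\in X\}$, with $\sup\emptyset=0$. Let
$Y_t\subset\C^{n_2}$ be the linear subspace on which $\|\cdot\|_t$ is finite. If $a(t_1)\notin Y_{t_1}$
for some $t_1$, we apply the first case to $X\cap\{t=t_1\}$ and to the constant vector $a(t_1)$.

Assume then that $a(t)\in Y_t$ for all $t$. There is $t_0$ such that $\|a(t)\|_t$ is unbounded in every
neighbourhood of $t_0$. The function $t\mapsto\sup\{\|b\|_t:b\in Y_t,\ |b|\le1\}$ is finite and
definable. By (S3) it is at most $|t-t_0|^{-q}$ for $0<|t-t_0|\le\eta$, for some integer $q\ge1$ and
some $\eta>0$. Let $b(t)$ be the orthogonal projection on $Y_t$ of the value at $t$ of the Taylor
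polynomial of degree $q$ of $a$ at $t_0$. Then $b$ is definable, and $a(t)-b(t)$ is an element of $Y_t$
of length $O(|t-t_0|^{q+1})$. Hence $G\cdot(a-b)$ is bounded on $X\cap\{|t-t_0|\le\eta\}$. We conclude
by applying the first case to $G\cdot b$ on this set.
\end{proof}

An \emph{arc} consists of functions $t_\e\in[0,T]$, $\omega_\e\in\mathbb S^{n-1}$ and $r_\e$, analytic
for $0\le\e\le\e_0$, and of a compact interval $J$ of positive length with $0\in J\subset[-1/2,1/2]$.
We require that $r_\e=\rho(t_\e,\omega_\e)>0$ for $\e>0$, and that under the substitution
\begin{equation}\label{E-subst}
t=t_\e+r_\e y,\qquad\xi=\omega_\e,\qquad(\e,y)\in[0,\e_0]\times J,
\end{equation}
the following hold: $t$ stays in $[0,T]$; the roots $\tau_l$ are analytic in $(\e,y)$; each $\tau_{jl}$
either vanishes identically or is a power of $\e$ times a nowhere vanishing analytic function.

Let $\FF$ be the algebra of polynomials in $\xi$ and in the $\partial_t^k\tau_l$ ($k\ge0$) with
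coefficients in $\Ci([0,T])$. It contains the $\gamma_{j,k,d}$. On an arc
$\partial_t=r_\e^{-1}\partial_y$, so each $F\in\FF$ becomes a $\Ci$ function of $(\e,y)$ divided by a
power of $\e$. For such a function, let $\ord F\in\mathbb Z\cup\{\infty\}$ be the supremum of the
integers $q$ for which $\e^{-q}F$ is bounded. If it is finite, Taylor's formula gives
\[
F=\e^{\ord F}\widetilde F,\qquad\widetilde F\in\Ci([0,\e_0]\times J),\qquad
\widetilde F(0,\cdot)\not\equiv0 .
\]
Taylor's formula also shows that $\ord\partial_yF\ge\ord F$. Note that on an arc $\sigma_{j,d}$ either
vanishes identically or is $\approx\e^{\ord\sigma_{j,d}}$.

\begin{Proposition}\label{P-arcs}
Let $F\in\FF$, let $p\ge0$ be an integer, and let $\sigma=\sigma_{j,d}$. The estimate
\begin{equation}\label{E-F}
\rho^p|F|\lesssim\sigma\qquad\text{on }\{|\xi|=1,\ \rho>0\}
\end{equation}
holds if and only if $\ord(r_\e^pF)\ge\ord\sigma$ on every arc. Moreover, \eqref{E-F} implies
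$\rho^{p+1}|\partial_tF|\lesssim\sigma$ on the same set.
\end{Proposition}

\begin{proof}
On an arc $\rho\ge r_\e/2$, so \eqref{E-F} implies the inequality between the orders.

Suppose that \eqref{E-F} fails. Then $\rho^pF/(\sigma+\eta)$ is unbounded on the set of $(t,\xi,\eta)$
with $|\xi|=1$, $\rho>0$ and $0<\eta\le1$. Lemma~\ref{L-curve} gives an analytic curve
$(t_\e,\omega_\e,\eta_\e)$ along which its modulus tends to infinity. By (S3), after replacing $\e$ by a
power, $r_\e=\rho(t_\e,\omega_\e)$ is analytic too. Let us check that this defines an arc.

The function $\Delta(t_\e+r_\e y,\omega_\e)$ is holomorphic for $|y|<1$ and small complex $\e$. By the
definition of $\rho$ it has no zeros when $\e>0$. Write it as $\e^q\Phi(\e,y)$ with
$\Phi(0,\cdot)\not\equiv0$. By Hurwitz's theorem $\Phi(0,0)\ne0$. So, in a small bidisc centred at the
origin, $L$ has exactly $m_*$ distinct roots whenever $\e\ne0$. After replacing $\e$ by $\e^{m!}$ these
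roots are single valued. Being bounded, they extend holomorphically to $\e=0$. The difference of two of
them has no zeros for $\e\ne0$. By Hurwitz's theorem again, it is a power of $\e$ times a function which
does not vanish at the origin. It remains to decrease $\e_0$ and to take $J=[0,y_0]$ or $J=[-y_0,0]$, with
$y_0$ small and the side chosen so that $t$ stays in $[0,T]$.

We have $\eta_\e\gtrsim\e^{q_1}$ for some $q_1$. If $\ord(r_\e^pF)\ge\ord\sigma$ on this arc, then
$r_\e^p|F|\lesssim\sigma+\eta_\e$. At $y=0$ this contradicts the choice of the curve.

The last assertion follows from the first, since $\partial_tF\in\FF$ and
$r_\e^{p+1}\partial_tF=\partial_y(r_\e^pF)$.
\end{proof}

\subsection{An instability lemma}
The proof of the next lemma uses the classical formal splitting of a singularly perturbed equation
(cf.~\cite{Wa}).

\begin{Lemma}\label{L-inst}
Let $\kappa\ge1$ and $\mu\ge0$ be integers, let $h=\e^\kappa$, and let
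\[
R=\sum_{k=0}^mR_k(\e,y)\,(h\partial_y)^k,\qquad R_k\in\Ci([0,\e_0]\times J),\qquad R_m=\e^\mu .
\]
Put $q(y,Z)=\sum_kR_k(0,y)Z^k$. Assume that, at an interior point $y_1$ of $J$, the polynomial
$q(y_1,\cdot)$ is not identically zero and has a root $Z_0$ with $\operatorname{Re}Z_0\ne0$. Then there
is no $N_0$ such that, for all small $\e>0$, all solutions of $Rw=0$ satisfy
\begin{equation}\label{E-W}
|W(y)|\le\e^{-N_0}|W(y_*)|,\qquad W=(w,\partial_yw,\dots,\partial_y^{m-1}w),\quad y,y_*\in J .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\ell$ be the multiplicity of $Z_0$. Choose a closed disc centred at $Z_0$ which contains no other
root and does not meet the imaginary axis. On a small compact interval $J_1$ around $y_1$ we have
$q=q_1q_2$, where $q_2$ is monic of degree $\ell$ with all its roots in the disc, and $q_1$ has no root in
the disc. The coefficients of $q_1,q_2$ are smooth in $y$, since the power sums of the roots of $q_2$ are
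given by contour integrals. As $q_1$ and $q_2$ are coprime, every polynomial of degree $\le m$ can be
written uniquely as
\begin{equation}\label{E-Bez}
a\,q_2+q_1b,\qquad\deg a\le m-\ell,\quad\deg b<\ell,
\end{equation}
and $a,b$ are smooth in $y$ if the polynomial is.

Consider polynomials in $h\partial_y$ with coefficients in $\Ci([0,\e_0]\times J_1)$. Modulo $\e$, their
composition is the product of polynomials. We claim that for each $N_1\ge1$
\begin{equation}\label{E-fact}
R=A\circ B+\e^{N_1}S,
\end{equation}
where $A$ has order $\le m-\ell$, $B$ is monic of order $\ell$, $S$ has order $\le m$, and $A,B$ reduce to
$q_1,q_2$ at $\e=0$. This is clear for $N_1=1$. To pass from $N_1$ to $N_1+1$, write $S|_{\e=0}$ in the form
\eqref{E-Bez}, and add $\e^{N_1}a(y,h\partial_y)$ to $A$ and $\e^{N_1}b(y,h\partial_y)$ to $B$.

Suppose that \eqref{E-W} holds, and take $N_1=N_0+\mu+m\kappa+1$. Let $Bw=0$ on $J_1$ and
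$U=((h\partial_y)^kw)_{k<\ell}$. Differentiating this equation, we get
$|(h\partial_y)^kw|\lesssim|U|$ for $k\le m$. Hence $|U|\lesssim|W|\lesssim h^{-m}|U|$ and, by
\eqref{E-fact}, $|Rw|\lesssim\e^{N_1}|W|$. The coefficient of $\partial_y^m$ in $R$ is $\e^{\mu+m\kappa}$.
So Duhamel's formula and \eqref{E-W} give
\[
\sup_{J_1}|W|\le\e^{-N_0}|W(y_*)|+C\e\sup_{J_1}|W|,\qquad y_*\in J_1 .
\]
For small $\e$ the last term can be absorbed. It follows that the fundamental matrix of the first order
system satisfied by $U$, between any two points of $J_1$ taken in either order, is bounded by a power of
$1/\e$. The same is then true of its determinant.

By Liouville's formula this determinant is $\exp\bigl(-h^{-1}\int B_1\,dy\bigr)$, where $B_1$ is the
coefficient of $(h\partial_y)^{\ell-1}$ in $B$. Now $-B_1(0,y)$ is the sum of the roots of $q_2$. Its real
part has constant sign and is bounded away from zero on $J_1$. So, in one of the two directions across
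$J_1$, the determinant has modulus at least $e^{c/h}$ with $c>0$. This is a contradiction.
\end{proof}

\subsection{The choice of scales}\label{SS-Newton}
Suppose that \eqref{E-Levi} fails for some $j$, $k=k_0$, $d=d_0$. By homogeneity and
Proposition~\ref{P-arcs}, there is an arc on which
\begin{equation}\label{E-fail}
\ord\bigl(r_\e^{m-k_0-d_0}\gamma_{j,k_0,d_0}\bigr)<\ord\sigma_{j,d_0}.
\end{equation}
Under the substitution \eqref{E-subst} we have, for $s\in\R$,
\begin{equation}\label{E-resc}
r_\e^m\,P(t,\partial_t+is\tau_j,is\omega_\e)=\sum_{k+d\le m}(is)^dg_{k,d}\,\partial_y^k,
\qquad g_{k,d}=r_\e^{m-k}\gamma_{j,k,d}.
\end{equation}
The left hand side is a sum of operators
$a_{k,\alpha}(t)\,r_\e^{m-k}(is\omega_\e)^\alpha(\partial_y+isr_\e\tau_j)^k$, with $a_{m,0}=1$. So the
$g_{k,d}$ are smooth up to $\e=0$, and $o_{k,d}:=\ord g_{k,d}\ge0$.

Let $0\le b_1\le\dots\le b_m=\infty$ be the orders of the $m$ functions $r_\e\tau_{jl}$, arranged
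increasingly. Let $\bar b_d=b_1+\dots+b_d$ and $\bar b_0=0$. Then
$\bar b_d=\ord(r_\e^d\sigma_{j,d})$, so that \eqref{E-top} and \eqref{E-fail} give
\[
o_{m-d,d}\ge\bar b_d\quad(0\le d\le m),\qquad o_{k_0,d_0}<\bar b_{d_0}.
\]
For $\beta\ge0$ define
\begin{gather*}
\varphi(\beta)=\sum_{l=1}^m\max\{0,\beta-b_l\}=\max_{0\le d\le m}\,(d\beta-\bar b_d),\\
\kappa(\beta)=\max\Bigl\{\frac{d\beta-o_{k,d}-\varphi(\beta)}{m-k-d}\ :\
k+d\le m-1,\ o_{k,d}<\infty\Bigr\}.
\end{gather*}
The function $\kappa$ is continuous and piecewise affine, and $\kappa(0)\le0$. It is positive somewhere.
Indeed, if $\bar b_{d_0}<\infty$, then $\varphi(\beta)=d_0\beta-\bar b_{d_0}$ at $\beta=b_{d_0}$, and
$\kappa$ is positive at this point. If $\bar b_{d_0}=\infty$, then $\varphi(\beta)\le(d_0-1)\beta$, and
$\kappa$ is positive for large $\beta$.

Hence there is an open interval on which $\kappa$ is positive and affine, with slope $\kappa'>0$. In this
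interval we fix a rational $\beta$ different from all the $b_l$. Avoiding finitely many further values, we
may assume that every quotient which attains the maximum at $\beta$ coincides with $\kappa$ near $\beta$.
From now on $\kappa=\kappa(\beta)$, a positive rational number.

Let $\mathcal A$ be the set of pairs $(k,d)$ which attain the maximum, and let $e=\varphi'(\beta)$ be the
number of $b_l$ smaller than $\beta$. Comparing slopes, we find $d-e=\kappa'(m-k-d)$ for
$(k,d)\in\mathcal A$. Therefore, for $(k,d)\in\mathcal A$,
\begin{equation}\label{E-theta}
m-e-k=(1+\kappa')(m-k-d)>0,\qquad d-e=\vartheta\,(m-e-k),\qquad
\vartheta:=\frac{\kappa'}{1+\kappa'}\in\left]0,1\right[.
\end{equation}

Take $s=\pm\e^{-\beta-\kappa}$ and $h=\e^\kappa$, and multiply \eqref{E-resc} by
$\e^{m\kappa+\varphi(\beta)}$. We obtain the operators
\[
R_\pm=\sum_{k+d\le m}(\pm i)^d\,\e^{(m-k-d)\kappa-d\beta+\varphi(\beta)}\,g_{k,d}\,(h\partial_y)^k .
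\]
If $k+d<m$, the corresponding coefficient has order $\ge0$, with equality exactly for
$(k,d)\in\mathcal A$. If $k+d=m$, its order is at least $\varphi(\beta)-d\beta+\bar b_d$, which is positive
for $d\ne e$ and zero for $d=e$. For $d=e$, the sum \eqref{E-top} has exactly one term of lowest order,
because $b_l<\beta$ for $l\le e$ and $b_l>\beta$ for $l>e$. Hence $o_{m-e,e}=\bar b_e$, and
$\widetilde g_{m-e,e}(0,y)$ has no zeros on $J$. Finally, the coefficient of $(h\partial_y)^m$ is
$\e^{\varphi(\beta)}$.

After replacing $\e$ by a power, all exponents are integers. Then $R_\pm$ has the form considered in
Lemma~\ref{L-inst}, with
\[
q_\pm(y,Z)=(\pm i)^e\,\widetilde g_{m-e,e}(0,y)\,Z^{m-e}
+\sum_{(k,d)\in\mathcal A}(\pm i)^d\,\widetilde g_{k,d}(0,y)\,Z^k .
\]
By \eqref{E-theta}, the exponents $k$ in the sum are distinct and smaller than $m-e$. Choose an interior
point $y_1$ of $J$ at which one of the coefficients in the sum is not zero. Then $q_+(y_1,\cdot)$ has a root
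$Z_0\ne0$. By \eqref{E-theta} again,
\[
q_-(y,e^{i\pi\vartheta}Z)=(-1)^e\exp\bigl(i\pi\vartheta(m-e)\bigr)\,q_+(y,Z),
\]
so $e^{i\pi\vartheta}Z_0$ is a root of $q_-(y_1,\cdot)$. Since $0<\vartheta<1$, the numbers $Z_0$ and
$e^{i\pi\vartheta}Z_0$ cannot both be purely imaginary. Thus Lemma~\ref{L-inst} applies to one of the
operators $R_\pm$, and \eqref{E-W} fails for it.

On the other hand, if $R_\pm w=0$, then
\[
v(t)=w(y)\exp\Bigl(is\int_{t_\e}^t\tau_j(t',\omega_\e)\,dt'\Bigr)
\]
solves $P(t,\partial_t,i\xi)v=0$ with $\xi=s\omega_\e$. The exponential has modulus one. The quantities
$|s|$ and $1/r_\e$, and the $t$-derivatives of $\tau_j$, are bounded by powers of $1/\e$. So $|V|$ and $|W|$
are equivalent up to a power of $\e$, and \eqref{E-poly} would imply \eqref{E-W}. Hence \eqref{E-poly} fails,
and the problem is not well-posed. The proof of Theorem~\ref{T-3} is complete.

\section{Operators of third order}\label{S-three}

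Let $m=3$ and $L=\tau^3+A_1\tau^2+A_2\tau+A_3$. For a real function $\lambda(t)$ set
\[
S=\tfrac12\partial_\tau^2L(\lambda)=3\lambda+A_1,\qquad\Pi=\partial_\tau L(\lambda),\qquad
G=\partial_\tau\cM(\lambda)=\partial_\tau M(\lambda)-A_1' .
\]
Expanding \eqref{E-ck}, we find
\begin{equation}\label{E-c3}
\begin{aligned}
c_2[\lambda]&=iS+a_{2,0},\\
c_1[\lambda]&=-\Pi+i\bigl(\partial_\tau M(\lambda)+3\lambda'\bigr)+a_{1,0},\\
c_0[\lambda]&=-iL(\lambda)-\bigl(M(\lambda)+S\lambda'\bigr)
+i\bigl(N(\lambda)+a_{2,0}\lambda'+\lambda''\bigr)+a_{0,0}.
\end{aligned}
\end{equation}
We have $\Pi'=\partial_t\partial_\tau L(\lambda)+2S\lambda'$ and
$G'=\partial_t\partial_\tau M(\lambda)+2a_{2,0}\lambda'-A_1''$. So the three brackets can be written as
\begin{equation}\label{E-id3}
\begin{gathered}
\partial_\tau M(\lambda)+3\lambda'=G+S',\qquad M(\lambda)+S\lambda'=\cM(\lambda)+\tfrac12\Pi',\\
N(\lambda)+a_{2,0}\lambda'+\lambda''=\cN(\lambda)+\tfrac12G'+\tfrac13S'' .
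\end{gathered}
\end{equation}

\begin{Proposition}\label{P-contain}
The hypotheses of Theorem~\ref{T-1} imply those of Theorem~\ref{T-2}, with $I_\xi=[0,T]$ and with
$\lambda_j$ the roots of $\LL$.
\end{Proposition}

\begin{proof}
As in \cite{CGOT}, the functions differentiated in \eqref{E-reg3} are understood to be absolutely continuous.
Let $K_0$ be $1$ plus the sum of the functions \eqref{E-reg3} and \eqref{E-levi3}. Put
$\Theta=\lambda_3-\lambda_1\gtrsim1$. Vieta's formulas give
\begin{equation}\label{E-mu}
(\mu_2-\mu_1)^2=\tfrac29\bigl(\lambda_{12}^2+\lambda_{23}^2+\lambda_{13}^2\bigr)\approx\Theta^2 .
\end{equation}
We take essentially the weight of \cite{CGOT}:
\[
H=1+\sum_{j<l}\frac{|\lambda_{jl}'|}{|\lambda_{jl}|}+\sum_j|\ell_j|
+\sqrt{\frac{1+|\cN(\mu_1)|}{\mu_2-\mu_1}},\qquad
\ell_j=\frac{\cM(\lambda_j)}{\lambda_{jk}\lambda_{jl}}\quad(\{j,k,l\}=\{1,2,3\}).
\]
Since the $\lambda_j$ are uniformly separated, they are $\mathcal C^2$ and \eqref{E-H1} holds. Also
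$H\lesssim K_0$, and
\[
|\lambda_{jl}''|\le K_0(|\lambda_{jl}'|+1)\lesssim K_0H|\lambda_{jl}|,\qquad
|\ell_j'|\lesssim K_0(|\ell_j|+1)+H|\ell_j|\lesssim K_0H .
\]
By \eqref{E-mu}, the logarithmic derivative of the square root in $H$ is $O(K_0)$. It follows that
$|H'|\lesssim K_0H$, and that all the functions \eqref{E-H2} are $\lesssim K_0$.

Now take $\lambda=\lambda_j$ in \eqref{E-c3}. From $\LL=L-\partial_\tau^2L$ we get
\[
S=\lambda_{jk}+\lambda_{jl},\qquad\Pi=\lambda_{jk}\lambda_{jl}+6,\qquad L(\lambda_j)=2S .
\]
Lagrange's formula $\cM(\tau)=\sum_a\ell_a\prod_{b\ne a}(\tau-\lambda_b)$ gives
$G=\sum_a\ell_a\sum_{b\ne a}\lambda_{jb}$. Observe that
$D_j\gtrsim|\lambda_{jk}\lambda_{jl}|+H\Theta+H^2$. We deduce
\begin{gather*}
|S|\lesssim\Theta,\qquad|S'|+|G|\lesssim H\Theta,\qquad|S''|+|G'|\lesssim K_0H\Theta,\\
|\Pi|\lesssim D_j,\qquad|\Pi'|+|\cM(\lambda_j)|\lesssim HD_j,\qquad
|\cN(\lambda_j)|\lesssim|\cN(\mu_1)|+\Theta\lesssim H^2\Theta .
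\end{gather*}
Inserting these bounds in \eqref{E-c3} and \eqref{E-id3}, we obtain
$|c_0|+H|c_1|+H^2|c_2|\lesssim K_0D_j$. So the functions \eqref{E-H3} are $\lesssim K_0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-4}]
(a)$\Leftrightarrow$(c). Take $\lambda=\tau_j$, so that $S=\tau_{jk}+\tau_{jl}$ and
$\Pi=\tau_{jk}\tau_{jl}$. Then $\sigma_{j,2}=|\Pi|$ and $\sigma_{j,1}\approx\tau_3-\tau_1$. By \eqref{E-c3} and
\eqref{E-id3},
\[
\gamma_{j,0,2}=\cM(\tau_j)+\tfrac12\Pi',\qquad\gamma_{j,1,1}=G+S',\qquad
\gamma_{j,0,1}=\cN(\tau_j)+\tfrac12G'+\tfrac13S'' .
\]
Lemma~\ref{L-roots} gives $\rho|\Pi'|\lesssim\sigma_{j,2}$ and $\rho|S'|+\rho^2|S''|\lesssim\sigma_{j,1}$.
Hence \eqref{E-Levi} is equivalent to
\[
\rho|\cM(\tau_j)|\lesssim\sigma_{j,2},\qquad\rho|G|\lesssim\sigma_{j,1},\qquad
\rho^2\bigl|\cN(\tau_j)+\tfrac12G'\bigr|\lesssim\sigma_{j,1}.
\]
By Proposition~\ref{P-arcs}, the second inequality implies $\rho^2|G'|\lesssim\sigma_{j,1}$. So \eqref{E-Levi}
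is equivalent to (c), and Theorem~\ref{T-3} applies.

\smallskip

By \cite[Proposition~3.1 and Remark~3.3]{CGOT}, condition (b) is equivalent to the logarithmic condition for
the functions
\begin{equation}\label{E-three}
\frac{|\cM(\tau_j)|}{(1+|\tau_{jk}|)(1+|\tau_{jl}|)},\qquad
\frac{|\partial_\tau\cM(\tau_j)|}{1+\tau_3-\tau_1},\qquad
\sqrt{\frac{|\cN(\tau_j)|}{1+\tau_3-\tau_1}},\qquad j=1,2,3 .
\end{equation}
(The second function is listed there for $j=1,3$ only. This is the same condition, because $\partial_\tau\cM$
is affine in $\tau$.)

(c)$\Rightarrow$(b). Under (c), the functions \eqref{E-three} are $\lesssim\min\{1/\rho,\jp\xi^2\}$. Let
$\xi\in\Xi$ and $\eta=\delta\jp\xi^{-2}$. The set $\{\rho<\eta\}$ has measure $\lesssim\eta$, so the logarithmic
condition follows from \eqref{E-intrho}. It extends to all $\xi$ by continuity.

(b)$\Rightarrow$(c). The three inequalities in (c) have the form $\rho^p|F|\lesssim\sigma_{j,d}$, where
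$F\in\FF$ is homogeneous of degree $d$ in $\xi$ and $(p,d)=(1,2)$, $(1,1)$, $(2,1)$ respectively. If one of them
fails, Proposition~\ref{P-arcs} gives an arc on which $o:=\ord(r_\e^pF)<\ord\sigma_{j,d}$. For small $\e$, and for
$y$ in a fixed subinterval $J_1\subset J$, we then have
\[
r_\e^p|F|\gtrsim\e^o,\qquad\sigma_{j,d}\lesssim\e^{o+1}.
\]
Take $\xi=s\omega_\e$ with $s=\e^{-|o|-1}$. The corresponding denominator in \eqref{E-three} is
\[
\lesssim s^d\bigl(\sigma_{j,d}(t,\omega_\e)+1/s\bigr)\lesssim s^d\e^{o+1}.
\]
So the corresponding function is $\gtrsim r_\e^{-1}\e^{-1/p}$ on a time interval of length $r_\e|J_1|$. Its integral
is $\gtrsim\e^{-1/2}$, whereas $\log\jp\xi\lesssim\log(1/\e)$. Thus (b) fails.
\end{proof}

\section{Some particular cases}\label{S-ex}

\subsection*{Constant principal part}
Here $\rho=\delta$ for $\xi\in\Xi$, and the roots do not depend on $t$. Condition \eqref{E-Levi} reads
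$|\partial_\tau^kP_{k+d}(t,\tau_j,\xi)|\lesssim\sigma_{j,d}$. It is thus another form of the conditions of
\cite{Pe,Sv,W80}.

\subsection*{Constant multiplicities}
If $\tau_j$ has constant multiplicity $m_j$ for each $j$, then $\rho\approx1$. Moreover
$\sigma_{j,d}\approx|\xi|^d$ for $d\le m-m_j$, and $\sigma_{j,d}=0$ otherwise. So \eqref{E-Levi} says that
$P(t,\partial_t+is\tau_j,is\xi)$ has degree at most $m-m_j$ in $s$. This is the condition of \cite{FS,Ch}.

\subsection*{Operators of fourth order}
Write $P_h^{(a)}=\partial_\tau^aP_h(t,\tau_j,\xi)$. For $m=4$, condition \eqref{E-Levi} consists of six inequalities
for each root:
\begin{align*}
\rho\,\bigl|P_3+\tfrac12P_4^{(2)}\tau_j'\bigr|&\lesssim\sigma_{j,3},&
\rho^2\bigl|P_2+\tfrac12P_3^{(2)}\tau_j'+\tfrac16P_4^{(3)}\tau_j''+3(\tau_j')^2\bigr|&\lesssim\sigma_{j,2},\\
\rho\,\bigl|P_3^{(1)}+\tfrac12P_4^{(3)}\tau_j'\bigr|&\lesssim\sigma_{j,2},&
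\rho^2\bigl|P_2^{(1)}+\tfrac12P_3^{(3)}\tau_j'+4\tau_j''\bigr|&\lesssim\sigma_{j,1},\\
\rho\,\bigl|\tfrac12P_3^{(2)}+6\tau_j'\bigr|&\lesssim\sigma_{j,1},&
\rho^3\bigl|P_1+\tfrac12P_2^{(2)}\tau_j'+\tfrac16P_3^{(3)}\tau_j''+\tau_j'''\bigr|&\lesssim\sigma_{j,1}.
\end{align*}

As an example, let $n=2$, $Q=\partial_t^2-t^2\partial_{x_1}^2-\partial_{x_2}^2$ and $P=Q\circ Q+R$, where $R$ has
order three and smooth coefficients depending on $t$. Put $a=t^2\xi_1^2+\xi_2^2$. The two double roots
$\pm\sqrt a$ merge, without being smooth, into a quadruple root at $t=\xi_2=0$. For $|\xi|=1$ we have
\[
\rho\approx\sqrt a,\qquad\sigma_{j,1}\approx\rho,\qquad\sigma_{j,2}\approx\rho^2,\qquad\sigma_{j,3}=0,\qquad
|\partial_t^k\tau_j|\lesssim\rho^{1-k}.
\]
By Theorem~\ref{T-3} the problem for $Q$ is well-posed. Hence so is the problem for $Q\circ Q$, which therefore
satisfies \eqref{E-Levi}. Only the contribution of $R$ remains to be examined. The first inequality says that the
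principal symbol $R_3$ vanishes at $\tau=\pm\sqrt a$. If it does, then $\partial_\tau R_3(\tau_j)=O(\rho)$, and the
other five inequalities hold. So the problem for $P$ is well-posed in $\Ci$ if and only if $R_3$ is divisible by
$\tau^2-t^2\xi_1^2-\xi_2^2$.

\appendix
\section{}

The following criterion is classical. We include the proof because we use it in both directions of time.

\begin{Lemma}\label{L-A}
The problem \eqref{E-P}-\eqref{E-IC} is well-posed in $\Ci$ if and only if \eqref{E-poly} holds for some $N_0$.
\end{Lemma}

\begin{proof}
Let $E(t_1,t_2,\xi)$ be the fundamental matrix of the first order system satisfied by $V$.

Assume well-posedness and take $f=0$. By the closed graph theorem, the values $\partial_t^ku(t,0)$, for $k<m$ and
$t\in[0,T]$, are bounded by a $\mathcal C^q$ norm of the data on a compact set, for some $q$. Taking data
proportional to $e^{ix\cdot\xi}$, we get $\|E(t,0,\xi)\|\lesssim\jp\xi^q$. The trace of the matrix of the system is
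$i\sum_j\tau_j-a_{m-1,0}$, whose real part is bounded. Hence $|\det E|\approx1$. By Cramer's rule,
$E(t_1,t_2,\xi)=E(t_1,0,\xi)E(t_2,0,\xi)^{-1}$ is bounded by a power of $\jp\xi$.

Conversely, assume \eqref{E-poly}. The matrix $E$ is entire in $\xi$, and the estimate $|U'|\lesssim\jp\xi|U|$ of
\S\ref{S-proof} shows that it is of exponential type, uniformly in $t_1,t_2$. By the Phragm\'en--Lindel\"of and
Paley--Wiener--Schwartz theorems, $E$ is the Fourier transform of a matrix of distributions $\mathsf E(t_1,t_2)$ of
bounded order, supported in a fixed ball. Convolution with $\mathsf E$ and Duhamel's formula give a solution for all
smooth data. If $u$ is any solution with $f=0$, then $\mathsf E(t_1,t_2)*(\partial_t^ku(t_2,\cdot))_{k<m}$ does not
depend on $t_2$. This gives uniqueness.
\end{proof}

\end{document}
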